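\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[C-groups of rank $n-2$ for the symmetric groups]{C-groups of rank $n-2$ for the symmetric groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fernandes and Leemans that classifies the C-groups of rank $n-2$ for $S_n$, $n\geq 9$, and shows that they all give regular hypertopes. The proof needs no computer search and does not use Whiston's results on independent sets.
\end{abstract}
\maketitle

\noindent\textbf{2020 Math Subj. Class:} 52B11, 20B30, 51E24.

\section{Introduction}

In 2000, Julius Whiston~\cite{Whiston} proved that an independent subset of $S_n$ has at most $n-1$ elements. Two years later, Peter Cameron and Philippe Cara~\cite{CC} described the extremal sets. Their description implies that, for $n\geq 7$, the C-groups of rank $n-1$ for $S_n$ are given by trees of transpositions.

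In 2011, Maria Elisa Fernandes and Dimitri Leemans~\cite{FL1} determined the string C-groups of ranks $n-1$ and $n-2$ for $S_n$. In 2015 they removed the string condition and obtained the following theorem.

\begin{theorem}\cite[Theorem 1.2]{FL}\label{main}
Let $n\geq 9$ and let $\rho_0,\ldots,\rho_{n-3}$ be involutions of $S_n$. Then $(S_n,\{\rho_0,\ldots,\rho_{n-3}\})$ is a C-group of rank $n-2$ if and only if, after renumbering points and generators, $\rho_3,\ldots,\rho_{n-3}$ are the transpositions given by the edges of a tree on $\{5,\ldots,n\}$ and one of the following holds:
\[
\begin{array}{llll}
(A)&\rho_0=(2\,3),&\rho_1=(1\,2)(3\,4),&\rho_2=(4\,5);\\
(B)&\rho_0=(2\,3),&\rho_1=(1\,2)(3\,4),&\rho_2=(3\,5);\\
(C)&\rho_0=(1\,4)(2\,3),&\rho_1=(1\,2)(3\,4),&\rho_2=(4\,5).
\end{array}
\]
Each of these C-groups yields a regular hypertope of rank $n-2$ for $S_n$.
\end{theorem}

The corresponding permutation representation graphs are drawn below. The dotted line stands for the tree.
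\[
(A)\ \xymatrix@-1.2pc{*+[o][F]{}\ar@{-}[r]^1&*+[o][F]{}\ar@{-}[r]^0&*+[o][F]{}\ar@{-}[r]^1&*+[o][F]{}\ar@{-}[r]^2&*+[o][F]{}\ar@{.}[r]&}
\quad
(B)\ \xymatrix@-1.2pc{*+[o][F]{}\ar@{-}[r]^1&*+[o][F]{}\ar@{-}[r]^0&*+[o][F]{}\ar@{-}[r]^2\ar@{-}[d]^1&*+[o][F]{}\ar@{.}[r]&\\&&*+[o][F]{}&&}
\quad
(C)\ \xymatrix@-1.2pc{*+[o][F]{}\ar@{-}[r]^0\ar@{-}[d]_1&*+[o][F]{}\ar@{-}[r]^2\ar@{-}[d]^1&*+[o][F]{}\ar@{.}[r]&\\*+[o][F]{}\ar@{-}[r]_0&*+[o][F]{}&&}
\]

The main difficulty is to show that no maximal parabolic subgroup is transitive. In~\cite{FL} (we refer throughout to the arXiv version), primitive subgroups are excluded using a bound of Attila Mar\'oti~\cite{Maroti}, subgroup chains and known ranks of individual groups. Imprimitive subgroups are excluded by extending Whiston's analysis of wreath products. Both steps use {\sc Magma}, as does the subsequent study of the graphs.

In 2017, Minh Nguyen~\cite{Nguyen} refined Whiston's method and classified all independent generating sets of size $n-2$ of $S_n$ for $n\geq 25$.

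In this paper we prove Theorem~\ref{main} for all $n\geq 9$ by hand. The main new step is the imprimitive case, where a count of orbits on ordered pairs replaces the analysis of wreath products. In the primitive case we also rely on~\cite{Maroti}, but we need little more than the orders of the groups listed there. This is the only deep result we quote, and no result of~\cite{FL} is assumed. Ideas taken from earlier work are credited where they occur.

Section~\ref{back} fixes the notation. Section~\ref{transitive} rules out transitive maximal parabolic subgroups, and Section~\ref{intransitive} derives the three families. In Section~\ref{proof} we describe all parabolic subgroups of these families at once, and deduce the intersection property and flag-transitivity.

\section{Background}\label{back}

\subsection{C-groups}
Let $S$ be a set of involutions generating a group $G$. The pair $\Gamma=(G,S)$ is a \emph{C-group of rank $|S|$} if it has the \emph{intersection property}
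\[
\gen{J}\cap\gen{K}=\gen{J\cap K}\qquad\text{for all }J,K\subseteq S.
\]
The \emph{maximal parabolic subgroups} are the groups $\Gamma_s:=\gen{S\setminus\{s\}}$ for $s\in S$, and we write $\Gamma_i$ for $\Gamma_{\rho_i}$. The \emph{diagram} of $J\subseteq S$ is the graph on $J$ in which two generators are adjacent when they do not commute.

Let $\lambda(N)$ be the number of prime factors of $N$, counted with multiplicity. In a finite C-group, adjoining the elements of $J$ one at a time gives a strictly increasing chain of subgroups, so
\begin{equation}\label{chain}
|J|\leq\lambda(|\gen{J}|).
\end{equation}

\subsection{Regular hypertopes}
The \emph{coset incidence system} of $\Gamma$ has the cosets $\Gamma_sg$ as its elements of type $s$, two cosets being incident when they meet. A \emph{flag} is a set of pairwise incident elements, and a \emph{chamber} is a flag containing an element of each type. The system is a \emph{geometry} if every flag lies in a chamber. A \emph{regular hypertope} is a thin, residually connected, flag-transitive geometry. We use only the following standard criterion.

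\begin{proposition}\cite[Theorem 4.6]{FLW}\label{criterion}
Let $(G,S)$ be a C-group. If $G$, acting by right multiplication, is transitive on the flags of each type of the coset incidence system, then this system is a regular hypertope.
\end{proposition}

\subsection{Permutation groups}
Permutations act on the right, and centralisers are taken in $S_n$. Let $H\leq S_n$ be transitive. Its centraliser is semiregular, of order equal to the number of points fixed by a point stabiliser $H_x$ (see~\cite[Section 4.2]{DM}). The \emph{orbitals} of $H$ are its orbits on ordered pairs of points, including the diagonal. There are as many orbitals as orbits of $H_x$.

\subsection{Permutation representation graphs}
The \emph{permutation representation graph} $\mathcal G$ of a set $S$ of involutions of $S_n$ has vertices $1,\ldots,n$, and an edge $\{a,b\}$ labelled $s$ for each $2$-cycle $(a\,b)$ of each $s\in S$. A double edge counts as a cycle of length two. Edges with the same label are disjoint.

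A \emph{$2$-transposition} is a product of two disjoint transpositions. We say that a transposition \emph{leaves} a set if exactly one of the two points it moves is in that set. The following observation is also used in~\cite{FL}.

\begin{lemma}\label{split}
If a transposition $t$ leaves the support of a $2$-transposition $s=(a\,b)(c\,d)$, then $\gen{s,t}$ contains $(a\,b)$ and $(c\,d)$.
\end{lemma}
\begin{proof}
We may assume that $t=(d\,e)$. Then $(st)^3=(a\,b)$.
\end{proof}

\section{Excluding transitive maximal parabolic subgroups}\label{transitive}

In this section and the next, $n\geq 9$ and $\Gamma=(S_n,S)$ is a C-group of rank $n-2$. We begin with primitive subgroups. We state Mar\'oti's result, which depends on the classification of finite simple groups, for the degrees that concern us.

\begin{theorem}\cite[Corollary 1.4]{Maroti}\label{maroti}
Let $H$ be a primitive group of degree $n\geq 9$ that does not contain $A_n$. If $|H|>2^{n-1}$, then $H$ appears in Table~\ref{large}.
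\end{theorem}

\begin{table}[ht]
\[
\begin{array}{c|l|l|c}
n&H&|H|&\mu\\ \hline
9&AGL_2(3)&2^4\cdot3^3&4\\
9&PSL_2(8)&2^3\cdot3^2\cdot7&4\\
9&P\Gamma L_2(8)&2^3\cdot3^3\cdot7&5\\
10&S_6,\ PGL_2(9),\ M_{10}&2^4\cdot3^2\cdot5&4\\
10&P\Gamma L_2(9)&2^5\cdot3^2\cdot5&5\\
11,\,12&M_{11}&2^4\cdot3^2\cdot5\cdot11&5\\
12&M_{12}&2^6\cdot3^3\cdot5\cdot11&7\\
13&PSL_3(3)&2^4\cdot3^3\cdot13&5\\
15&PSL_4(2)&2^6\cdot3^2\cdot5\cdot7&6\\
16&2^4{:}A_7&2^7\cdot3^2\cdot5\cdot7&7\\
16&AGL_4(2)&2^{10}\cdot3^2\cdot5\cdot7&8\\
23&M_{23}&2^7\cdot3^2\cdot5\cdot7\cdot11\cdot23&9\\
24&M_{24}&2^{10}\cdot3^3\cdot5\cdot7\cdot11\cdot23&11
\end{array}
\]
\caption{The groups of Theorem~\ref{maroti}.}\label{large}
\end{table}

We have added to the table the largest number $\mu$ of factors in an expression of $|H|/2$ as a product of integers greater than $2$. If $|H|/2=2^ab$ with $b$ odd, then $\mu=\lfloor a/2\rfloor+\lambda(b)$.

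The next proof follows the strategy used for string C-groups in~\cite{CFLM}. Its first step is the argument by which $A_n$ is excluded in~\cite{FL}. The lower bound on the order is of the kind given for polytopes in~\cite{Conder} and for hypertopes in~\cite{CPT}.

\begin{proposition}\label{primitive}
No maximal parabolic subgroup of $\Gamma$ is primitive.
\end{proposition}
\begin{proof}
Let $J\subseteq S$, and suppose that $u\in S\setminus J$ does not commute with some $t\in J$. Then
\begin{equation}\label{index}
|\gen{J,u}:\gen{J}|\geq 3,
\end{equation}
since otherwise $u$ normalises $\gen J$ and $utu\in\gen{J}\cap\gen{t,u}=\gen{t}$.

Suppose that $H:=\Gamma_s$ is primitive. As $s$ is not central in $S_n$, \eqref{index} shows that $H$ does not contain $A_n$.

If the diagram of $S\setminus\{s\}$ is disconnected, then $H$ is the product of two nontrivial normal subgroups that centralise each other. By primitivity both are transitive, so both are regular. They contain involutions, so $n$ is even. By~\eqref{chain} we get $2^{n-3}\leq|H|\leq n^2$, which is false for $n\geq 10$.

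Hence we can order $S\setminus\{s\}$ so that each generator after the first fails to commute with an earlier one. By~\eqref{index}, $|H|/2$ is a product of $n-4$ integers greater than $2$. Thus $|H|\geq 2\cdot 3^{n-4}>2^{n-1}$, and $H$ appears in Table~\ref{large} with $\mu\geq n-4$. The only such group is $P\Gamma L_2(8)$. It has a quotient of order $3$, so it is not generated by involutions, a contradiction.
\end{proof}

We turn to the imprimitive case. A block system will give us a small subset of $S$ that generates a transitive group. Each remaining generator must then merge some orbitals of this group, and there are too few orbitals for that. We need one lemma for each half of this argument.

\begin{lemma}\label{minimal}
Let $J\subseteq S_n$ be minimal subject to $\gen J$ being transitive. If $\gen J$ preserves a partition into $m$ blocks of size $k$, then $|J|\leq m+k-2$. If the blocks are the orbits of the centraliser $Z$ of $\gen J$, then $|J|\leq m-1+\lambda(k)$.
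\end{lemma}
\begin{proof}
By taking a spanning tree on the set of blocks, choose $J_0\subseteq J$ with $|J_0|\leq m-1$ such that $\gen{J_0}$ is transitive on the blocks. Every orbit of $\gen{J_0}$ meets every block, so there are at most $k$ orbits. Now adjoin the other elements of $J$ one at a time. Each of them reduces the number of orbits, as otherwise it could be omitted from $J$. Hence $|J\setminus J_0|\leq k-1$.

In the second case $|Z|=k$. At each stage $Z$ permutes the orbits, and it does so transitively because they all meet a given block. So the orbits have equal length and their number divides $k$. Each step therefore replaces this number by a proper divisor, and $|J\setminus J_0|\leq\lambda(k)$.
\end{proof}

\begin{lemma}\label{orbitals}
Let $H$ be a transitive group of degree $n\geq 9$ with trivial centraliser and at least $n/2$ orbitals. Then $n$ is odd, $H$ has $(n+1)/2$ orbitals, and $|H|=2n$.
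\end{lemma}
\begin{proof}
A stabiliser $H_x$ fixes no point other than $x$, and has at least $n/2-1$ orbits on the other $n-1$ points. So all these orbits have length $2$, except that exactly one has length $3$ when $n$ is even.

Suppose that $n$ is even, and let $\Delta(y)$ be the orbit of length $3$ of $H_y$. By transitivity and double counting, each point lies in $\Delta(y)$ for exactly three points $y$. But an element of order $3$ of $H_x$ is a $3$-cycle, and its support is $\Delta(y)$ for each of its $n-3>3$ fixed points $y$. This is a contradiction.

So $n$ is odd and there are $(n+1)/2$ orbitals. Let $1\neq g\in H_x$, and let $a,b$ be two points interchanged by $g$. The setwise stabiliser of $\{a,b\}$ has order at most $2|H_a\cap H_b|=|H_a|$. If $g$ fixes $y$, then $\{a,b\}$ is an orbit of $H_y$, so $H_y$ is equal to this setwise stabiliser. Hence $H_y=H_x$, and $y=x$. Thus $H_x$ acts regularly on each of its orbits of length $2$, and $|H|=2n$.
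\end{proof}

\begin{proposition}\label{allintransitive}
Every maximal parabolic subgroup of $\Gamma$ is intransitive.
\end{proposition}
\begin{proof}
Suppose not, and choose a proper subset $J$ of $S$ that is minimal subject to $\gen J$ being transitive. For each $s\in S\setminus J$ the group $\Gamma_s$ is transitive, so it has a nontrivial block system $\mathcal B_s$ by Proposition~\ref{primitive}. Since $S_n$ is primitive, $s$ does not preserve $\mathcal B_s$. In particular, the $\mathcal B_s$ are distinct block systems of $\gen J$. As $m+k-2\leq mk/2$ for $m,k\geq 2$, Lemma~\ref{minimal} gives $|J|\leq n/2$.

Let $Z$ be the centraliser of $\gen J$ and put $f=|Z|$. Since $S_n$ has trivial centre, a nontrivial centraliser can always be made smaller by adjoining one element of $S$. Hence there is a set $K$ with $J\subseteq K\subseteq S$ and $|K|\leq|J|+\lambda(f)$ such that $\gen K$ has trivial centraliser. We claim that
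\begin{equation}\label{half}
|K|\leq n/2.
\end{equation}
This is clear if $f=1$.

Let $f=2$. Then $n$ is even, and there are at least $n/2-2\geq 3$ systems $\mathcal B_s$. At most one has blocks of size $2$, since such blocks are the cycles of an involution of $Z$. If two of the systems have two blocks each, then their common refinement has four blocks of size $n/4>2$. So in any case $\gen J$ has a system of $m\geq 3$ blocks of size $k\geq 3$. As $n\neq 9$, we have $(m-2)(k-2)\geq 2$, and therefore $|K|\leq m+k-1\leq n/2$.

Let $f\geq 3$ and write $n=mf$. By Lemma~\ref{minimal}, $|K|\leq m-1+2\lambda(f)$, so it suffices to show that $m(f-2)\geq 4\lambda(f)-2$. This holds whenever $f\geq 4\lambda(f)$, that is, unless $f=3,4,6$ or $8$. In those cases $n\geq 9$ gives $m\geq 3,3,2,2$ respectively, and the inequality holds again. This proves~\eqref{half}.

Now adjoin the elements of $S\setminus K$ to $K$ one at a time. Just before $s$ is adjoined, the relation of lying in the same block of $\mathcal B_s$ is a union of orbitals. Afterwards it is not, so the number of orbitals drops at each step. As $S_n$ has two orbitals, $\gen K$ has at least
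\[
2+|S\setminus K|=n-|K|\geq n/2
\]
orbitals. By Lemma~\ref{orbitals}, $n$ is odd, $n-|K|\leq (n+1)/2$ and $|\gen K|=2n$. Together with~\eqref{chain} this gives
\[
(n-1)/2\leq|K|\leq\lambda(2n)\leq 1+\log_3 n,
\]
which is false for $n\geq 9$.
\end{proof}

\section{C-groups of rank $n-2$ with intransitive maximal parabolic subgroups}\label{intransitive}

Let $\mathcal G$ be the permutation representation graph of $\Gamma$, which is connected. Let $D$ be the set of $2$-transpositions in $S$. The first lemma uses the forest of Cameron and Cara~\cite{CC}, called a \emph{fracture graph} in~\cite{FLM}. The analysis of its cycles is essentially that of~\cite{FL} and~\cite{Nguyen}.

\begin{lemma}\label{fracture}
\begin{enumerate}
\item The set $D$ is nonempty, and $S\setminus D$ consists of transpositions.
\item The edge of a transposition of $S$ lies on no cycle of $\mathcal G$.
\item The elements of $D$ all have the same support, or they all have a $2$-cycle in common.
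\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{allintransitive}, for each $s\in S$ we can choose an $s$-edge $e_s$ joining two different orbits of $\Gamma_s$. Then
\begin{equation}\label{cycle}
\text{every cycle through $e_s$ contains a second $s$-edge.}
\end{equation}
This proves (2). It also shows that the $n-2$ edges $e_s$ form a spanning forest $\mathcal F$, which therefore has two components.

Call the other edges of $\mathcal G$ \emph{extra}. There is at least one, as $\mathcal G$ is connected. If an extra $s$-edge had both ends in one component of $\mathcal F$, then by~\eqref{cycle} it would close a cycle consisting only of $s$-edges, which is impossible. So every extra edge joins the two components.

It follows that any two extra edges, labelled $s$ and $t$ say, lie on a cycle whose other edges are in $\mathcal F$. By~\eqref{cycle}, these other edges are among $e_s$ and $e_t$. Adjacent edges have different labels, so $s\neq t$ and the cycle is a double edge or an alternating square. In particular each generator has at most one extra edge, which proves (1). Moreover, two elements of $D$ have the same support or have parallel extra edges. If $s,t\in D$ have different supports, then the support of any element of $D$ differs from that of $s$ or that of $t$, so all extra edges are parallel. This proves (3).
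\end{proof}

\begin{lemma}\label{support}
The elements of $D$ all have the same support.
\end{lemma}
\begin{proof}
Otherwise $|D|\geq 2$ and the elements of $D$ have a common $2$-cycle $(a\,b)$. Some generator $v$ does not preserve $\{a,b\}$. It must be a transposition, say $v=(b\,c)$. We first show that
\begin{equation}\label{three}
(a\,b)\in\gen{s,t,v}\qquad\text{for all distinct }s,t\in D.
\end{equation}
If $s$ or $t$ fixes $c$, this follows from Lemma~\ref{split}. Otherwise $s=(a\,b)(c\,d)$ and $t=(a\,b)(c\,e)$, and the lemma applies to $sts=(a\,b)(d\,e)$ and $v$.

If $D$ had three distinct elements, then \eqref{three} and the intersection property would give $(a\,b)\in\gen v$. So $D=\{s,t\}$. One of $s,t$ moves $c$, since otherwise $(a\,b)\in\gen{s,v}\cap\gen{t,v}=\gen v$. Hence $s$, $t$ and $v$ preserve the union of the supports of $s$ and $t$. This union has at most six points, so some other transposition $w\in S$ leaves it. Then $w$ leaves the support of $s$, say, and
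\[
(a\,b)\in\gen{s,w}\cap\gen{s,t,v}=\gen{s},
\]
a contradiction.
\end{proof}

\begin{proposition}\label{families}
Up to renumbering, $S$ belongs to one of the families $(A)$, $(B)$ and $(C)$.
\end{proposition}
\begin{proof}
Let $X$ be the common support of the elements of $D$, and let $s\in D$. As $\mathcal G$ is connected, some transposition of $S$ leaves $X$. If two did, say $t$ and $u$, then by Lemma~\ref{split} the group $\gen{s,t}\cap\gen{s,u}=\gen s$ would contain a transposition. So exactly one does, and we call it $\rho_2$.

The edge of $\rho_2$ is the only edge between $X$ and its complement, so $\mathcal G$ induces a connected graph on each of these sets. By Lemma~\ref{fracture}(2), the graph on the complement is a tree of transpositions.

Each of the three $2$-transpositions on $X$ is the product of the other two, so $|D|\leq 2$. If $|D|=2$, the edges of $D$ form a square. By Lemma~\ref{fracture}(2) there is no other edge inside $X$, and we obtain $(C)$. If $D=\{\rho_1\}$, then by connectedness and Lemma~\ref{fracture}(2) there is exactly one other edge inside $X$, and it joins the two edges of $\rho_1$ into a path. We obtain $(A)$ or $(B)$ according as $\rho_2$ moves an end or an inner vertex of this path.
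\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Proposition~\ref{families} gives one direction of the theorem. For the other, let $S=\{\rho_0,\ldots,\rho_{n-3}\}$ be as in $(A)$, $(B)$ or $(C)$. Put $X=\{1,2,3,4\}$, $Y=\{5,\ldots,n\}$ and $E=\gen{\rho_0,\rho_1}$, so that $\Gamma_2=E\times\Sym(Y)$. In $(A)$ and $(B)$ the group $E$ is dihedral of order $8$, and its transpositions are $(2\,3)$ and $(1\,4)$. In $(C)$ it has order $4$ and contains no transposition.

For $J\subseteq S$, let $W(J)$ be the direct product of the symmetric groups on the orbits of $\gen J$.

\begin{lemma}\label{parabolic}
Let $J,K\subseteq S$.
\begin{enumerate}
\item For every point $x$ we have $x^{\gen J}\cap x^{\gen K}=x^{\gen{J\cap K}}$. Consequently $W(J)\cap W(K)=W(J\cap K)$.
\item If $\rho_2\in J$, then $\gen J=W(J)$. Otherwise $\gen J=W(J)\cap\Gamma_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
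(1) It suffices to show that the labels of a shortest path between two vertices occur on every path between them. In $(A)$ and $(B)$ paths are unique. In $(C)$ two paths can differ only in their route around the square, and every route of length at least two uses both labels of the square.

(2) If $\rho_2\in J$, then by Lemma~\ref{split} the group $\gen J$ contains $(a\,b)$ for every edge $\{a,b\}$ with label in $J$. These transpositions generate $W(J)$.

If $\rho_2\notin J$, put $J_0=J\cap\{\rho_0,\rho_1\}$. Then $\gen J=\gen{J_0}\times W(J\setminus J_0)$, so we need only check that $W(J_0)\cap E=\gen{J_0}$. This is immediate unless $J_0$ consists of a single $2$-transposition. In that case it holds because $E$ contains neither of its $2$-cycles.
\end{proof}

By Lemma~\ref{parabolic} we have $\gen S=S_n$. Moreover, $\gen J\cap\gen K$ equals $W(J\cap K)$ if $\rho_2\in J\cap K$, and equals $W(J\cap K)\cap\Gamma_2$ otherwise. In both cases this group is $\gen{J\cap K}$. Hence $(S_n,S)$ is a C-group of rank $n-2$.

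Flag-transitivity follows from the next lemma. Its proof develops an idea of~\cite{FL}, where the orbits of a leaf of $\mathcal G$ are compared. Here we use a whole branch of the tree.

\begin{lemma}\label{common}
Let $T\subseteq S$. If the cosets $\Gamma_sg_s$, $s\in T$, meet pairwise, then they have a common element.
\end{lemma}
\begin{proof}
We use induction on $|T|$, the case $|T|\leq 2$ being trivial. Let $t\in T$ be a generator to be chosen below, and put $T'=T\setminus\{t\}$ and $L=S\setminus T'$. By induction and a right translation, we may assume that $g_s=1$ for all $s\in T'$. Write $g=g_t$. It suffices to find an element $h\in\gen L\cap\Gamma_tg$.

Suppose first that $T$ contains some $\rho_i$ with $i\geq 3$. Among these generators, choose $t$ with its edge as far from $X$ as possible. Let $U\subseteq Y$ be the set of vertices that this edge separates from $X$. By Lemma~\ref{parabolic}(2), $\Gamma_t$ is the setwise stabiliser of $U$. No edge inside $U$ has its label in $T$, so $U$ is contained in a single orbit $O=x^{\gen L}$, where $x\in U$.

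For each $s\in T'$ the coset $\Gamma_tg$ meets $\Gamma_s$, so $U^g\subseteq x^{\Gamma_s}$. Lemma~\ref{parabolic}(1) now gives $U^g\subseteq O$. Either $\rho_2\in L$ or $O\subseteq Y$, and in both cases $\Sym(O)\leq\gen L$ by Lemma~\ref{parabolic}(2). So some $h\in\gen L$ satisfies $U^h=U^g$, that is, $h\in\Gamma_tg$.

The only other case is $T=\{\rho_0,\rho_1,\rho_2\}$. Choose $t=\rho_0$. By Lemma~\ref{parabolic}(2), $\Gamma_0$ is the setwise stabiliser of $U=\{1,2\}$. Since $\Gamma_0g$ meets $\Gamma_2$, the set $U^g$ is an image of $U$ under $E$. In $(C)$ these images are $U$ and $U^{\rho_0}$. In $(A)$ and $(B)$ they are $U$, $U^{\rho_0}$, $\{2,4\}$ and $\{3,4\}$, and the last two are excluded because $\Gamma_0g$ meets $\Gamma_1$, which fixes the point $1$. Hence we can take $h\in\gen{\rho_0}$.
\end{proof}

By Lemma~\ref{common}, every flag of type $T$ has the form $\{\Gamma_sg: s\in T\}$ for some $g\in S_n$. So every flag lies in a chamber, and $S_n$ is transitive on the flags of each type. By Proposition~\ref{criterion}, the coset incidence system is a regular hypertope of rank $n-2$ for $S_n$. This completes the proof of Theorem~\ref{main}.\qed

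\end{document}
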